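\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\brho}{\overline{\rho}}
\newcommand{\br}{\overline{r}}
\newcommand{\bM}{\overline{M}}
\newcommand{\blam}{\overline{\lambda}}
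\newcommand{\bF}{\overline{\mathbb F}}
\newcommand{\bQp}{\overline{\mathbb Q}_p}
\newcommand{\defn}{\overset{\mathrm{def}}{=}}
\newcommand{\smatr}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Gelfand--Kirillov dimension for $\GL_2$: a short proof]
{On the Gelfand--Kirillov dimension of the mod $p$ cohomology for $\GL_2$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a quaternion algebra over a totally real field $F$ which is split at no more than one infinite place, and a split place $v$ above an odd prime $p$ with $F_v/\Q_p$ unramified. Hu and Wang proved that the representation of $\GL_2(F_v)$ cut out of the mod $p$ cohomology by a Galois representation which is non-semisimple and generic at $v$ has Gelfand--Kirillov dimension $[F_v:\Q_p]$. We give a short proof, which needs no hypothesis on the local Galois representation. The upper bound comes from the Casimir operators, as in work of Sorgdrager, and is obtained here from the Artin--Rees lemma and the denominators of the logarithm series. The lower bound comes from one classical eigenform.
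\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an odd prime $p$. Beyond $\GL_2(\Q_p)$, the representations expected in a mod $p$ Langlands correspondence for $\GL_2$ are mostly accessible through global constructions, and even their size has been hard to determine. This paper gives a short computation of that size for unramified extensions of $\Q_p$. We first describe the representations.

Let $F$ be a totally real field and $v\mid p$ a place such that $L\defn F_v$ is unramified over $\Q_p$, of degree $f$. Put $G\defn\GL_2(L)$. Let $D$ be a quaternion algebra over $F$ which is split at $v$, and is split at either no infinite place (the \emph{definite} case) or one (the \emph{indefinite} case). A compact open subgroup $U=U^vU_v$ of $(D\otimes_F\A_{F,f})^\times$ defines a finite set, respectively a projective Shimura curve, $X_U$. Let $\br:\Gal(\overline F/F)\to\GL_2(\F)$ be continuous and absolutely irreducible, where $\F$ is a large finite field of characteristic $p$. Let $\fm$ be the corresponding maximal ideal of the unramified Hecke algebra. According to the case, set
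\begin{equation}\label{eq:pi}
\begin{aligned}
\pi&\defn\varinjlim_{U_v}H^0(X_{U^vU_v},\F)[\fm],\\
\text{respectively}\quad
\pi&\defn\varinjlim_{U_v}\Hom_{\Gal(\overline F/F)}\bigl(\br,H^1_{\text{\'et}}(X_{U^vU_v,\overline F},\F)\bigr).
\end{aligned}
\end{equation}
This is an admissible smooth representation of $G$ with a central character.

Hu and Wang \cite{HW} study the \emph{minimal} variant $\pi(\brho)$ of $\pi$, where $\brho$ is the restriction of $\br^\vee$ to the decomposition group at $v$. It is obtained by prescribing types and Hecke eigenvalues away from $v$, following \cite{BD,EGS}. They assume that $p$ is unramified in $F$, that $D$ is split above $p$, and that:
\begin{enumerate}
\item[(a)] $\br$ is modular and stays absolutely irreducible over $F(\zeta_p)$;
\item[(b)] the local framed deformation rings are formally smooth at the places prime to $p$ where $D$ or $\br$ is ramified;
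\item[(c)] $\br$ is generic at the other places above $p$;
\item[(d)] $\brho$ is reducible nonsplit and strongly generic.
\end{enumerate}
Their main theorem \cite[Thm.~1.1]{HW} is part (ii) of the following result. For us, (a)--(d) serve only to define $\pi(\brho)$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro-main}
\textup{(i)} If $U^v$ is sufficiently small and $\pi\neq0$, then $\dim_G(\pi)=f$.

\textup{(ii)} Under the assumptions of \cite{HW}, $\dim_G(\pi(\brho))=f$.
\end{theorem}

Here $\dim_G$ is the Gelfand--Kirillov dimension, recalled in Appendix \ref{sec:app}. By Gee and Newton \cite{GN}, the theorem implies that the patched module is flat over the patched deformation ring (Corollary \ref{cor:flat}).

The difficult half is the upper bound. We deduce it from the local statement below, in which $H_\ell$ is the principal congruence subgroup of level $p^\ell$ in $\SL_2(\cO_L)$, $\Lambda=W(\F)[\![H_1]\!]$, and $V_k=\bigotimes_j\mathrm{Sym}^{2k_j}$ is a tensor product over the embeddings of $L$.

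\begin{theorem}[Theorem \ref{thm:criterion}]\label{thm:intro-criterion}
Let $M$ be a finite free $\Lambda$-module, $\Pi$ the dual Banach representation, and $X_1,\dots,X_s$ commuting topologically nilpotent endomorphisms of $M$. Assume that there are power series $c_j$, convergent on the open unit polydisc, such that $c_j(X)$ acts on $\Hom_{H_\ell}(V_k,\Pi)$ by $(2k_j+1)^2$ for all $j,k,\ell$. Then $M/(p,X_1,\dots,X_s)M$ has dimension at most $f$.
\end{theorem}

In the application $M$ is completed homology, the $X_i$ generate the Hecke algebra, and the $c_j$ are the discriminants of the Sen polynomials. The hypothesis then says that classical forms have the expected Hodge--Tate weights.

The proof of Theorem \ref{thm:intro-criterion} goes as follows. By the Artin--Rees lemma, a mod $p$ vector killed by the $X_i$ lifts to a locally analytic vector on which the $X_i$ are uniformly small. The operator $c_j(X)$ is bounded on these lifts, and hence so is the $j$-th Casimir operator. But the Casimir operator is a quadratic expression in series $\log(1+y)$, so it has unbounded denominators. Its part of lowest degree with denominator $p^t$ must therefore kill the graded module of $M/(p,X)M$ when $t$ is large. For even $t$ this confines the support of the graded module to the nilpotent cone, of dimension $2f$. For odd $t$ it makes each point of the support orthogonal to its Frobenius transform, which brings the dimension down to $f$.

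For the lower bound, a classical eigenform gives a smooth representation of $G$ in characteristic zero whose reduction lies in $\pi$, and we count its fixed vectors.

\medskip
There are two earlier approaches. The first is due to Breuil, Herzig, Hu, Morra and Schraen \cite{BHHMS} for semisimple $\brho$ and to Hu and Wang \cite{HW} for nonsplit $\brho$; see also Wang \cite{Wang} and Dotto--Le Hung \cite{DLH}. It deduces the upper bound from a multiplicity statement, proved by patching and by computing local deformation rings.

The second is the closest to this paper. Dospinescu, Pa\v{s}k\=unas and Schraen \cite{DPS} showed that the Sen polynomial gives the infinitesimal character of completed cohomology in families. Sorgdrager \cite{Sor} discovered that the Casimir operators yield the optimal bound for a Banach representation with an infinitesimal character, and treated mod $p$ Hecke eigenspaces in his thesis \cite[Thm.~5.3.1]{SorThesis}. Zhao \cite{Zhao} proved a matching local lower bound. These results allow $L$ to be ramified, which ours do not. Thus neither Theorem \ref{thm:intro-main}(i) nor the idea of using Casimir operators is new here. We know the thesis only through the account in \cite{DLLM}, so we compare with the method as presented in \cite{Sor}.

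That method passes through the graded rings of distribution algebras of several radii, for a specially chosen $p$-valuation, and through a torsion-freeness theorem for graded modules. It must then be extended to families. We replace these steps, including the extension to families, by Proposition \ref{prop:lift} and one congruence. The relations for odd $t$ let us use the first congruence subgroup with its ordinary filtration. The case of \cite{DPS} that we need is proved directly, and the lower bound requires neither patching nor the control theorems for ideals used in \cite{Zhao}. We do not reprove the multiplicity one theorem of \cite{HW}, or the results on generation and length which depend on it.

\medskip
The lifting result is proved in \S\ref{sec:lift} and Theorem \ref{thm:intro-criterion} in \S\ref{sec:criterion}. In \S\ref{sec:aut} we check that the latter applies to completed cohomology. The lower bound and Theorem \ref{thm:intro-main} are in \S\ref{sec:global}. Appendix \ref{sec:app} lists the standard facts on Iwasawa algebras that we use.

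\subsection{Notation}
Put $q=p^f$. We assume that $\F$ contains $\F_q$, and set $\cO=W(\F)$ and $E=\cO[1/p]$. The embeddings $\sigma_j:L\to E$, for $j\in\Z/f\Z$, are numbered so that $\sigma_{j+1}\equiv\sigma_j^p\pmod p$ on $\cO_L$. For $k\in\Z_{\geq0}^f$, put
\[V_k\defn\bigotimes_j\bigl(\mathrm{Sym}^{2k_j}E^2\otimes{\det}^{-k_j}\bigr)^{\sigma_j}.\]
These are the irreducible algebraic representations of $(\mathrm{Res}_{L/\Q_p}\PGL_2)_E$.

For $\ell\geq1$ let $K_\ell=1+p^\ell\mathrm M_2(\cO_L)$ and $H_\ell=K_\ell\cap\SL_2(L)$. Write $H=H_1$. As $p$ is odd, $K_1=H\times Z_1$, where $Z_1$ is the center of $K_1$. Let $\Lambda=\cO[\![H]\!]$, with maximal ideal $\fn$. Fix a $\Z_p$-basis $\xi_1,\dots,\xi_{3f}$ of $\fsl_2(\cO_L)$ and put
\[g_i\defn\exp(p\xi_i)\in H,\qquad y_i\defn g_i-1\in\fn.\]
Graded objects are formed for the $\fn$-adic filtration, so that $\gr(\Lambda/p)$ is the polynomial ring $\F[y_1,\dots,y_{3f}]$. For a finitely generated $\Lambda/p$-module $N$, we write $\dim N$ for the Krull dimension of $\gr N$. For a finite free $\Lambda$-module $M$, we put $\Pi(M)\defn\Hom_{\cO}^{\mathrm{cont}}(M,E)$. Pontryagin duals are denoted by $(-)^\vee$.

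\section{A lifting result}\label{sec:lift}

In this section and the next, $M$ is a finite free $\Lambda$-module and $X_1,\dots,X_s$ are commuting $\Lambda$-linear endomorphisms of $M$. Set
\[\bM\defn M/(p,X_1,\dots,X_s)M.\]
The point of the following proposition is that $C$ does not depend on $n$.

\begin{proposition}\label{prop:lift}
There is an integer $C\geq1$ with the following property. For any $n\geq0$, any $\F$-linear form $\blam:\bM/\fn^{n+1}\bM\to\F$ lifts to an $\cO$-linear form $\lambda:M\to\cO$ such that
\begin{align}
\lambda(X^\alpha M)&\subset p^{\lfloor|\alpha|/C\rfloor}\cO
&&\text{for all }\alpha\in\Z_{\geq0}^s,\label{eq:smallX}\\
\lambda(\fn^{n+1+C\delta}M)&\subset p^{\delta+1}\cO
&&\text{for all }\delta\in\Z_{\geq0}.\label{eq:smally}
\end{align}
\end{proposition}

\begin{proof}
\textbf{Step 1.} We enlarge $M$. Let $J=(X_1,\dots,X_s)$. By the Artin--Rees lemma (Lemma \ref{lem:AR}) there is $e\geq1$ such that
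\begin{equation}\label{eq:AR1}
pM\cap J^{a+e}M\subset pJ^{a+1}M\qquad\text{for all }a\geq0.
\end{equation}
Inside $M[1/p]$, consider the $\Lambda$-modules
\[M''\defn JM+\sum_{i\geq1}p^{-i}J^{ei}M,\qquad M'\defn M+M''.\]
We claim that $M\cap M''=JM$. Suppose that $\sum_{i=0}^up^{-i}m_i\in M$, with $m_0\in JM$ and $m_i\in J^{ei}M$. If $u\geq1$, then $m_u\in pM\cap J^{eu}M\subset pJ^{e(u-1)+1}M$ by \eqref{eq:AR1}. The last term of the sum can thus be absorbed into the previous one, and the claim follows by induction on $u$.

Hence $M'/M''\cong M/JM$, and $\blam$ extends to an $\cO$-linear map $M'\to\F$ which kills $\fn^{n+1}M'$.

\textbf{Step 2.} We lift $\blam$ on $M'$. This module is finitely generated over the polynomial ring over $\Lambda$ whose variables act as the $p^{-1}X^\alpha$ with $|\alpha|=e$. By Lemma \ref{lem:AR} again, there is $C\geq e$ such that
\begin{equation}\label{eq:AR2}
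pM'\cap\fn^{a+C}M'\subset p\fn^aM'\qquad\text{for all }a\geq0.
\end{equation}
We construct $\cO$-linear maps $\lambda_\delta:M'\to E/\cO$ which kill $\fn^{n+1+C\delta}M'$ and satisfy $p\lambda_{\delta+1}=\lambda_\delta$. Start with $\lambda_0=p^{-1}\blam$. Given $\lambda_\delta$, put
\[\lambda_{\delta+1}(pm+m')\defn\lambda_\delta(m)\qquad\text{for }m\in M',\ m'\in\fn^{n+1+C(\delta+1)}M'.\]
This is well defined by \eqref{eq:AR2}, and it extends to $M'$ because $E/\cO$ is an injective $\cO$-module. In the limit we get $\lambda:M'\to\cO$ with $\lambda_\delta=p^{-\delta-1}\lambda\bmod\cO$ for all $\delta$. It lifts $\blam$ and satisfies \eqref{eq:smally}. It satisfies \eqref{eq:smallX} because $X^\alpha M\subset p^{\lfloor|\alpha|/e\rfloor}M'$.
\end{proof}

\section{A criterion}\label{sec:criterion}

Keep the notation of \S\ref{sec:lift} and put $\Pi=\Pi(M)$. Assume moreover that the $X_i$ are topologically nilpotent, that is, nilpotent on $M/\fn M$. They are then topologically nilpotent on each of the finite dimensional spaces $\Hom_{H_\ell}(V_k,\Pi)$.

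\begin{theorem}\label{thm:criterion}
Assume that for each $j\in\Z/f\Z$ there is a power series $c_j$ in $s$ variables over $E$, convergent on the open unit polydisc, such that $c_j(X)$ acts on $\Hom_{H_\ell}(V_k,\Pi)$ by the scalar $(2k_j+1)^2$ for all $k$ and $\ell$. Then $\dim\bM\leq f$.
\end{theorem}

We keep this assumption until the end of the section.

\subsection{The Casimir operators}
Since $L$ is unramified, the $\sigma_j$ identify $\fsl_2(\cO_L)\otimes_{\Z_p}\cO$ with $\bigoplus_j\fsl_2(\cO)$. Let $e_j^+,h_j,e_j^-$ be the standard basis of the $j$-th summand, and write
\begin{equation}\label{eq:casimir}
h_j\otimes h_j+2e_j^+\otimes e_j^-+2e_j^-\otimes e_j^+=\sum_{i,i'}Q^j_{ii'}\,\xi_i\otimes\xi_{i'}.
\end{equation}
The matrix $Q^j$ is symmetric with entries in $\cO$. The image of \eqref{eq:casimir} in the enveloping algebra is the $j$-th Casimir element. It acts on $V_k$ by $(2k_j+1)^2-1$.

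The next lemma is a special case of the results of \cite{DPS}. As there, it rests on the density of locally algebraic vectors.

\begin{lemma}\label{lem:identity}
Write $c_j(X)-1=\sum_\alpha\gamma_{j,\alpha}X^\alpha$. If an $\cO$-linear form $\lambda:M\to\cO$ satisfies \eqref{eq:smally} for some $n$ and $C$, then for all $m\in M$
\begin{equation}\label{eq:identity}
\sum_{i,i'}Q^j_{ii'}\sum_{a,b\geq1}\frac{(-1)^{a+b}}{ab}\,\lambda(y_i^ay_{i'}^bm)
=p^2\sum_\alpha\gamma_{j,\alpha}\,\lambda(X^\alpha m).
\end{equation}
\end{lemma}

\begin{proof}
Choose a basis $m_1,\dots,m_r$ of $M$. It identifies $\Pi$ with the space of $r$-tuples of continuous functions on $H$, by $\mu\mapsto(z\mapsto\mu(zm_u))_u$. We let endomorphisms of $M$ act on $\Pi$ by precomposition. Then $g_i$ acts by left translation, and $X_i$ acts by right convolution with its matrix over $\Lambda$.

For $\ell\geq1$, we use on $H_\ell$ the $3f$ coordinates
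\begin{equation}\label{eq:coord}
p^{-\ell}\sigma_{j'}(z_{11}^2-1),\quad p^{-\ell}\sigma_{j'}(z_{11}z_{12}),\quad p^{-\ell}\sigma_{j'}(z_{11}z_{21})\qquad(j'\in\Z/f\Z),
\end{equation}
and on each coset of $H_\ell$ their right translates. Let $\cA_\ell$ be the ring of functions on $H$ given on each coset by a restricted power series over $\cO$ in these coordinates. As $p$ is odd, the usual coordinates coming from $p^{-\ell}(z_{11}-1)$, $p^{-\ell}z_{12}$, $p^{-\ell}z_{21}$ define the same ring. Thus $\cA_\ell$ is stable under left and right translations, $H_{\ell+1}$ acts trivially on $\cA_\ell/p$ on both sides, and every locally $\Q_p$-analytic function lies in some $\cA_\ell[1/p]$.

It follows that both actions on $\cA_\ell$ extend to $\Lambda$, and that a power of $\fn$ sends $\cA_\ell$ into $p\cA_\ell$. So the $y_i$ and the $X_i$ are topologically nilpotent operators on the Banach space $\Pi_\ell\defn\cA_\ell[1/p]^{\oplus r}$, which embeds continuously in $\Pi$. The series
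\[\Delta_j\defn\sum_{i,i'}Q^j_{ii'}\log(1+y_i)\log(1+y_{i'})\qquad\text{and}\qquad p^2(c_j(X)-1)\]
therefore converge to bounded operators on $\Pi_\ell$.

These two operators are equal. Indeed, the functions \eqref{eq:coord} are regular on $(\mathrm{Res}_{L/\Q_p}\PGL_2)_E$, so the $H_\ell$-subrepresentations of $\Pi_\ell$ isomorphic to some $V_k$ span a dense subspace. On such a subrepresentation, $\log(1+y_i)=p^{1-\ell}\log(g_i^{p^{\ell-1}})$ is the Lie algebra action of $-p\xi_i$, the sign coming from precomposition. Hence $\Delta_j$ acts on it by $p^2((2k_j+1)^2-1)$. By assumption, so does the second operator.

Finally, in the chart $(x_i)\mapsto g_1^{x_1}\cdots g_{3f}^{x_{3f}}$ of $H$, the function $z\mapsto\lambda(zm_u)$ has Mahler coefficients $\lambda(y_1^{\beta_1}\cdots y_{3f}^{\beta_{3f}}m_u)$. By \eqref{eq:smally} their valuations grow at least linearly with $|\beta|$. By Amice's theorem (\cite{Amice}, \cite[III.1.3.9]{Laz}), such a function is locally analytic. So $\lambda\in\Pi_\ell$ for some $\ell$. Applying the two operators to $\lambda$ and evaluating at $m$ gives \eqref{eq:identity}.
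\end{proof}

\subsection{Denominators}
For $t\geq0$, put
\[n(t)\defn p^{\lfloor t/2\rfloor}+p^{\lceil t/2\rceil},\qquad
\theta_{j,t}\defn\sum_{i,i'}Q^j_{ii'}\,y_i^{p^{\lfloor t/2\rfloor}}y_{i'}^{p^{\lceil t/2\rceil}}\in\gr^{n(t)}(\Lambda/p).\]
If $a,b\geq1$ and $v_p(ab)=t$, then $a+b\geq n(t)$, with equality exactly when $\{a,b\}=\{p^{\lfloor t/2\rfloor},p^{\lceil t/2\rceil}\}$. Moreover $n(t+1)-n(t)=(p-1)p^{\lfloor t/2\rfloor}$.

\begin{proposition}\label{prop:ann}
For all sufficiently large $t$ and all $j$, we have $\theta_{j,t}\cdot\gr\bM=0$.
\end{proposition}

\begin{proof}
Let $C$ be as in Proposition \ref{prop:lift}. Since $c_j$ converges on the open unit polydisc, the numbers $v_p(\gamma_{j,\alpha})+\lfloor|\alpha|/C\rfloor$ are bounded below. Take $t$ so large that all of them are $\geq-t$ and that $(p-1)p^{\lfloor t/2\rfloor}>C$. Put $n=n(t)$. Let $\blam$ be any linear form on $\bM/\fn^{n+1}\bM$, let $\lambda$ be its lift from Proposition \ref{prop:lift}, and let $m\in M$.

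Multiply \eqref{eq:identity} by $p^t$. By \eqref{eq:smallX}, the right hand side then lies in $p\cO$. On the left hand side, consider a term
\[\frac{p^t}{ab}\,\lambda(y_i^ay_{i'}^bm),\qquad\text{with }v_p(ab)=t+\delta.\]
\begin{itemize}
\item If $\delta<0$, it lies in $p\cO$.
\item If $\delta\geq1$, then $a+b\geq n(t+\delta)\geq n+(C+1)\delta\geq n+1+C\delta$, so it lies in $p\cO$ by \eqref{eq:smally}.
\item If $\delta=0$ and $a+b>n$, it again lies in $p\cO$ by \eqref{eq:smally}.
\end{itemize}
Only the terms with $\{a,b\}=\{p^{\lfloor t/2\rfloor},p^{\lceil t/2\rceil}\}$ remain. Let $\overline m\in\gr^0\bM$ be the class of $m$. Since $Q^j$ is symmetric and $\gr(\Lambda/p)$ is commutative, their contribution modulo $p$ is $\blam(\theta_{j,t}\overline m)$ if $t$ is even, and twice this if $t$ is odd. So $\blam(\theta_{j,t}\overline m)=0$. As $\blam$ and $m$ are arbitrary, $\theta_{j,t}$ kills $\gr^0\bM$, which generates $\gr\bM$.
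\end{proof}

\subsection{End of the proof}
Identify the $\bF$-points of $\operatorname{Spec}\gr(\Lambda/p)$ with the $\Z_p$-linear maps $x:\fsl_2(\cO_L)\to\bF$, by $y_i(x)=x(\xi_i)$. Extend $x$ $\cO$-linearly and put
\[x_j\defn\bigl(x(e_j^+),x(h_j),x(e_j^-)\bigr)\in\bF^3.\]
Then $x\mapsto(x_j)_j$ is a linear change of coordinates. Let $\varphi$ be the finite morphism which raises each $y_i$ to its $p$-th power, so that $(\varphi x)(\xi)=x(\xi)^p$ for $\xi\in\fsl_2(\cO_L)$. For $a\in\cO_L$ we have $x(\smatr0a00)=\sum_j\sigma_j(a)x(e_j^+)$, and similarly for the other two coordinates. Taking $p$-th powers gives
\[(\varphi x)_j=x_{j-1}^{(p)},\]
where $(p)$ denotes the coordinatewise $p$-th power. By \eqref{eq:casimir},
\begin{equation}\label{eq:theta}
\theta_{j,t}(x)=B\bigl((\varphi^{\lfloor t/2\rfloor}x)_j,(\varphi^{\lceil t/2\rceil}x)_j\bigr),
\end{equation}
where $B(u,u')=u_2u_2'+2u_1u_3'+2u_3u_1'$ is a nondegenerate symmetric form on $\bF^3$.

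\begin{lemma}\label{lem:variety}
Let $\mathcal Y\subset(\bF^3)^f$ be the variety of those $x$ such that, for every $j$, the form $B$ vanishes on the span of $x_j$ and $x_{j-1}^{(p)}$. Then $\dim\mathcal Y\leq f$.
\end{lemma}

\begin{proof}
For $S\subset\Z/f\Z$, let $\mathcal Y_S\subset\mathcal Y$ be the locus where $x_j\neq0$ exactly for $j\in S$. The map $x\mapsto([x_j])_{j\in S}$ sends $\mathcal Y_S$ to a product of copies of the isotropic conic in $\mathbb P^2$, and its fibers have dimension at most $|S|$. A totally isotropic subspace of $\bF^3$ has dimension at most $1$. Hence $[x_j]=[x_{j-1}^{(p)}]$ whenever $j-1$ and $j$ both lie in $S$.

If $S=\Z/f\Z$, then $[x_0]$ is $\F_q$-rational and determines all the $[x_j]$, so the image is finite. Otherwise, a point of the image is determined by the $[x_j]$ with $j\in S$ and $j-1\notin S$, and there are at most $f-|S|$ such indices. In both cases the image has dimension at most $f-|S|$, so $\dim\mathcal Y_S\leq f$.
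\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Apply Proposition \ref{prop:ann} with $t=2N$, $2N+1$, $2N+2$ for some large $N$. By \eqref{eq:theta}, the finite morphism $\varphi^N$ maps the support of $\gr\bM$ into $\mathcal Y$. Now use Lemma \ref{lem:variety}.
\end{proof}

\section{Completed cohomology, local-global compatibility}\label{sec:aut}

We return to the global setting of the introduction. Put $\nu=0$ in the definite case and $\nu=1$ in the indefinite case. We call $U^v$ \emph{sufficiently small} if the groups
\[\bigl(D^\times\cap g\,U^v\GL_2(\cO_L)\A_{F,f}^\times\,g^{-1}\bigr)/F^\times,\qquad g\in(D\otimes_F\A_{F,f})^\times,\]
are torsion free. This can be arranged by shrinking $U^v$ at one auxiliary place. In this section we assume that it holds and that $\pi\neq0$.

\subsection{Completed cohomology}
The group $\A_{F,f}^\times$ acts on $\pi$ by a character determined by $\det\br$. Let $\psi$ be its Teichm\"uller lift, which is trivial on $Z_1$. It defines a rank one local system $\cO(\psi)$ on $Y_\ell\defn X_{U^vK_\ell}/\A_{F,f}^\times$. (For modular curves we remove the cusps. This does not affect cohomology localized at $\fm$.) Let $\Pi^0$ be the $p$-adic completion of
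\[\varinjlim_\ell H^\nu(Y_\ell,\cO(\psi))_{\fm},\]
where the cohomology of a curve is taken over $\overline F$. Put $M=\Hom_{\cO}(\Pi^0,\cO)$ and $\Pi=\Pi^0[1/p]$. Let $\T$ be the completed algebra of unramified Hecke operators on $\Pi^0$. Its action commutes with that of $G$.

We use the following standard facts.

\begin{enumerate}
\item[(A)] \emph{$M$ is finite free over $\Lambda$, and $(M/\fm M)^\vee$ is isomorphic to $\pi$ in the definite case and to $\br\otimes\pi$ in the indefinite case.} Freeness holds because $Y_\ell\to Y_1$ is an unramified covering with group $H/H_\ell$, and cohomology localized at $\fm$ is concentrated in degree $\nu$, as $\br$ is absolutely irreducible. See \cite[\S4]{BDJ} and \cite[\S8.1]{BHHMS}.

\item[(B)] \emph{$\T$ is a complete noetherian local $\cO$-algebra with residue field $\F$, and $\br$ lifts to a continuous representation $r:\Gal(\overline F/F)\to\GL_2(\T)$ which specializes to the Galois representations of the classical eigenforms.} See \cite{Car}.

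\item[(C)] \emph{$\Hom_{H_\ell}(V_k,\Pi)\otimes_E\bQp$ is a direct sum of spaces of $U^vK_\ell$-invariants in the finite parts of infinite dimensional automorphic representations of $D^\times$.} These correspond to cuspidal Hilbert eigenforms of weight $2k_j+2$ at $\sigma_j$ and of weight $2$ at the embeddings not inducing $v$. See \cite[\S\S2--3]{Em06}. In particular $\T$ acts semisimply on this space. The components at $v$ of these representations are irreducible and infinite dimensional, so the case $k=0$ shows that $\Pi^{\SL_2(L)}=0$.

\item[(D)] \emph{The Galois representation of an eigenform as in \textup{(C)} is Hodge--Tate at $v$, and its two weights at $\sigma_j$ differ by $2k_j+1$.} See \cite{Saito,Skinner}.
\end{enumerate}

\subsection{Sen polynomials}
We also use Sen's theorem on families (\cite{Sen}, see also \cite{BC}). For a continuous rank two representation of $\Gal(\overline L/L)$ over a rigid $E$-space $\mathcal X$, there is a monic quadratic polynomial with coefficients in $L\otimes_{\Q_p}\cO(\mathcal X)=\prod_j\cO(\mathcal X)$ which specializes at each point to the characteristic polynomial of the Sen operator. At a Hodge--Tate point, the roots of its $j$-th component are the weights at $\sigma_j$, up to a sign convention.

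\begin{proposition}\label{prop:upper}
We have $\dim_G(\pi)\leq f$.
\end{proposition}

\begin{proof}
Choose a surjection $\cO[\![X_1,\dots,X_s]\!]\twoheadrightarrow\T$. It embeds the rigid generic fiber $\mathcal X$ of $\T$ as a closed subspace of the open unit polydisc. Apply Sen's theorem to $r|_{\Gal(\overline L/L)}$, and take the discriminant of the $j$-th component of the resulting polynomial. Since the polydisc is quasi-Stein, this function on $\mathcal X$ extends to a power series $c_j$ convergent on the polydisc \cite{Kiehl}.

By (C), $\Hom_{H_\ell}(V_k,\Pi)\otimes_E\bQp$ is spanned by eigenvectors for $\T$. By (B) and (D), $c_j(X)$ acts on each of them by $(2k_j+1)^2$. So Theorem \ref{thm:criterion} gives $\dim M/\fm M\leq f$, and we conclude by (A).
\end{proof}

\section{Global applications}\label{sec:global}

\subsection{The lower bound}
The growth of fixed vectors in smooth representations in characteristic zero is classical, and the comparison with it is a known reason to expect the value $f$ (cf.\ \cite[\S3]{EmICM}). For $\GL_2$ the argument is elementary.

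\begin{proposition}\label{prop:lower}
Let $M$ be a nonzero finite free $\Lambda$-module on which the action of $H$ extends to a continuous action of $G/Z_1$. Let $R$ be a complete noetherian local $\cO$-algebra with residue field $\F$, acting continuously on $M$ and commuting with $G$. If $\Pi(M)^{\SL_2(L)}=0$, then $\tau\defn(M/\fm_RM)^\vee$ satisfies $\dim_G(\tau)\geq f$.
\end{proposition}

\begin{proof}
The space $\Pi(M)^{K_1}$ is nonzero and finite dimensional. Over a finite extension $E'$ of $E$, with residue field $\F'$, it therefore contains an eigenvector for $R$. Let $W\subset\Pi(M)\otimes_EE'$ be the smooth $G$-representation generated by this vector. The unit ball of the finite dimensional space $W^{K_\ell}$ is saturated in that of $\Pi(M)\otimes_EE'$, and $\fm_R$ acts on it by scalars of positive valuation. Its reduction thus embeds in $\tau^{K_\ell}\otimes_{\F}\F'$, so that
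\[\dim_{\F}\tau^{K_\ell}\geq\dim_{E'}W^{K_\ell}.\]

Extend scalars to $\bQp$, and put $N_a=\smatr1{p^a\cO_L}01$ for $a\in\Z$. The conjugates of these groups generate $\SL_2(L)$, so some $N_a$ acts nontrivially on $W$. They are all conjugate in $G$, so $N_0$ does. Choose $w\neq0$ in $W$ on which $N_0$ acts by a nontrivial character, and $\ell_0$ such that $K_{\ell_0}$ fixes $w$.

For $a\geq0$, the vector $\smatr{p^a}001w$ is fixed by $K_{\ell_0+a}$, and $N_a$ acts on it by a nontrivial character. Hence $W^{K_{\ell_0+a}}$ contains a character $\chi$ of $N_0\cong\cO_L$ which is nontrivial on $p^a\cO_L$. This space is stable under $\GL_2(\cO_L)$, so it also contains the characters $x\mapsto\chi(ux)$ for $u\in\cO_L^\times$. Units which are distinct modulo $p^{a+1}$ give distinct characters. Therefore
\[\dim_{\F}\tau^{K_{\ell_0+a}}\geq(q-1)q^a\qquad\text{for all }a\geq0,\]
and the result follows from \eqref{eq:growth}.
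\end{proof}

\subsection{Main results}
We recall what we need of the definition of $\pi(\brho)$ under (a)--(d); see \cite[\S3.3]{BD}, \cite[\S6.5]{EGS} and \cite[\S6]{DL}. One starts from $\pi$, for a sufficiently small $U^v$. At finitely many places other than $v$, one takes the multiplicity space of a type and an eigenspace for some Hecke operators. The result is nonzero, and
\begin{equation}\label{eq:min1}
\pi(\brho)\hookrightarrow\pi^{\oplus a}\qquad\text{for some }a\geq1.
\end{equation}
The types are defined over $\cO$. The same construction can thus be applied to $\Pi^0$, with localization in place of eigenspaces and with $r$ in place of $\br$. Its dual is the minimal completed homology $M^{\min}$, the module from which the minimal patched module $M_\infty$ is built. As in (A), it is finite free over $\Lambda$. It carries commuting actions of $G/Z_1$ and of a complete noetherian local Hecke algebra $R$ with residue field $\F$, and
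\begin{equation}\label{eq:min2}
(M^{\min}/\fm_RM^{\min})^\vee\cong\pi(\brho),\qquad\Pi(M^{\min})\hookrightarrow\Pi^{\oplus b}
\end{equation}
as $G$-representations, for some $b\geq1$.

\begin{theorem}\label{thm:main}
\textup{(i)} If $U^v$ is sufficiently small and $\pi\neq0$, then $\dim_G(\pi)=f$.

\textup{(ii)} Under the assumptions of \cite{HW}, $\dim_G(\pi(\brho))=f$.
\end{theorem}

\begin{proof}
(i) The upper bound is Proposition \ref{prop:upper}. The lower bound is Proposition \ref{prop:lower} for the module $M$ of \S\ref{sec:aut} and $R=\T$, whose hypotheses hold by (A), (B) and (C).

(ii) The upper bound follows from (i) and \eqref{eq:min1}. By \eqref{eq:min2} and (C), $\Pi(M^{\min})$ has no nonzero $\SL_2(L)$-invariant vector. So Proposition \ref{prop:lower} applies to $M^{\min}$ and gives the lower bound.
\end{proof}

\begin{corollary}\label{cor:flat}
Under the assumptions of \cite{HW}, the minimal patched module $M_\infty$ is flat over the patched deformation ring $R_\infty$.
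\end{corollary}

\begin{proof}
This is the argument of \cite[Appendix A]{GN}. By construction $R_\infty$ is a power series ring over $\cO$, and $M_\infty$ is finite free over $S_\infty[\![H]\!]$ for a power series ring $S_\infty\to R_\infty$ with $\dim R_\infty=\dim S_\infty+2f$. So $M_\infty$ is a Cohen--Macaulay $R_\infty[\![H]\!]$-module of grade $2f$. By \cite[Prop.~A.30]{GN}, such a module is flat over $R_\infty$ if its special fiber has the same grade over $\F[\![H]\!]$. The special fiber is $\pi(\brho)^\vee$, whose grade is $3f-f$ by Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
In \cite[\S8]{HW}, the essential self-duality of $\pi(\brho)^\vee$ and the existence of Banach representations lifting $\pi(\brho)$ are deduced from the dimension formula and from flatness. Those deductions are unchanged.
\end{remark}

\appendix
\section{Iwasawa algebras}\label{sec:app}

\subsection{Dimension}
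The group $H$ is uniform, with ordered basis $g_1,\dots,g_{3f}$. The ring $\gr\Lambda$ is noetherian, and $\gr(\Lambda/p)$ is the commutative polynomial ring on the symbols of the $y_i$; see \cite[III.2.3]{Laz} and \cite[Ch.~7]{DDMS}.

Let $\tau$ be a nonzero admissible smooth $\F$-representation of $G/Z_1$. Then $\tau^\vee$ is finitely generated over $\Lambda/p$. The Gelfand--Kirillov dimension $\dim_G(\tau)$ is $3f$ minus the grade of this module. It equals the Krull dimension of $\gr\tau^\vee$; see \cite[Ch.~III]{LvO} and \cite[\S5.1]{BHHMS}. In particular it does not increase on passing to subrepresentations or to finite direct sums of copies of $\tau$.

Since $y_i^{p^{\ell-1}}\equiv g_i^{p^{\ell-1}}-1\pmod p$, the graded module of $(\tau^{K_\ell})^\vee$ vanishes in degrees $\geq3fp^{\ell-1}$. It is a quotient of $\gr\tau^\vee$, so the Hilbert polynomial of the latter gives
\begin{equation}\label{eq:growth}
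\dim_{\F}\tau^{K_\ell}=O\bigl(p^{\ell\dim_G(\tau)}\bigr)\qquad\text{as }\ell\to\infty.
\end{equation}

\subsection{The Artin--Rees lemma}

\begin{lemma}\label{lem:AR}
Let $\Lambda'$ be a polynomial ring over $\Lambda$ in finitely many central variables. Let $\fa\subset\Lambda'$ be the ideal generated either by the variables or by $\fn$. For any finitely generated $\Lambda'$-module $N$, there is $C\geq0$ such that $pN\cap\fa^{a+C}N\subset p\fa^aN$ for all $a\geq0$.
\end{lemma}

\begin{proof}
As $\Lambda$ is complete and $\gr\Lambda$ is noetherian, both $\Lambda$ and its Rees ring $\bigoplus_a\fn^a$ are noetherian \cite[Prop.~II.2.2.1]{LvO}. The ring $\bigoplus_a\fa^a$ is generated over one of these two by finitely many central elements, so it is noetherian too. The submodule $\bigoplus_a(pN\cap\fa^aN)$ of $\bigoplus_a\fa^aN$ is therefore generated in degrees at most some $C$, and this $C$ works.
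\end{proof}

\end{document}
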